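\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Close relatives of Feedback Vertex Set, via small equivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At IPEC 2021, Jacob, Bellitto, Defrain, and Pilipczuk gave ETH-optimal
algorithms for several relatives of \textsc{Feedback Vertex Set}. They encode
partial solutions by annotated forests, which are updated by rules specific to
each problem. We give short proofs of their main theorem and of its companion
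for clique-width.
\begin{itemize}
\item Weighted \textsc{Subset Odd Cycle Transversal} and \textsc{Subset Even
Cycle Transversal} have $2^{\Oh(k\log k)}\cdot n$-time algorithms on $n$-vertex
graphs of treewidth $k$.
\item The same bound holds for weighted \textsc{Subset Feedback Vertex Set} and
\textsc{Node Multiway Cut}, given a $k$-expression of size $n$.
\end{itemize}
Both follow from one extremal lemma: a graph with $k$ boundary vertices and no
forbidden cycle behaves, under gluing, like a graph with $\Oh(k)$ edges. The
lemma treats the two parities together, and the dynamic programming that uses it
has a single transition.
\end{abstract}

\section{Introduction}

Courcelle's theorem~\cite{Cou90} provides linear-time algorithms for many
problems on graphs of bounded treewidth, but says little about the best
dependence on the width $k$. For \textsc{Feedback Vertex Set}, the Cut\&Count
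technique makes this dependence single-exponential~\cite{CNP11}. Small changes
to the problem destroy this property. Given a graph $G$ and a set
$S\subseteq V(G)$, call a cycle an \emph{$S$-cycle} if it meets $S$. In
\textsc{Subset Feedback Vertex Set} (SFVS), \textsc{Subset Odd Cycle
Transversal} (SOCT), and \textsc{Subset Even Cycle Transversal} (SECT), we look
for a vertex set of minimum weight that hits, respectively, all $S$-cycles, all
odd $S$-cycles, and all even $S$-cycles. Bergougnoux, Bonnet, Brettell, and
Kwon~\cite{BBBK20} ruled out time $2^{o(k\log k)}\cdot n^{\Oh(1)}$ for all
three under the Exponential Time Hypothesis (ETH). They solved the first two in
time $2^{\Oh(k\log k)}\cdot n^3$ and left the even case open.

\paragraph*{Odd and even $S$-cycles in bounded treewidth.}
Jacob, Bellitto, Defrain, and Pilipczuk settled the even case and made the
dependence on $n$ linear. Our purpose is to give a simpler proof of their
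theorem.

\begin{theorem}[\cite{JBDP21}]\label{thm:tw}
For arbitrary positive integer vertex weights, SOCT and SECT admit algorithms
that take time $2^{\Oh(k\log k)}\cdot n$ on graphs with $n$ vertices and
treewidth $k$.
\end{theorem}

The proof in~\cite{JBDP21} classifies the blocks that contain no forbidden
cycle, encodes them in a forest with several kinds of annotated nodes, and
reduces this forest. Most of the work then goes into merging two such forests,
with a procedure and a case analysis for each problem.

We avoid the classification, the encoding, and the merging procedure. Our states
are ordinary graphs, and we merge them by taking their union. We only need to
know that a smallest graph with a given behavior on $k$ boundary vertices has
$\Oh(k)$ edges (Lemma~\ref{lem:small}). The reason is that a block can be
thinned to one cycle plus one ear for each vertex at which it is attached, while
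a part attached at only two vertices has at most $16$ possible behaviors. The
algorithm does not even perform these reductions: it finds a small equivalent
graph by exhaustive search. The price is a larger constant in the exponent.

The general scheme is known. Equivalence of boundaried graphs and replacement by
representatives are standard tools, see~\cite{BFL16}. Baste, Sau, and
Thilikos~\cite{BST23} obtain $2^{\Oh(k\log k)}$ algorithms for hitting minors
from representatives of linear size, and Jansen, de Kroon, and
W{\l}odarczyk~\cite{JKW21} test equivalence by gluing small graphs, as we do.
Certificates of linear size for biconnectivity, without parities, appear
in~\cite{EGIS99}, and cutting the block forest into few paths is also the source
of the size bounds in~\cite{BBBK20,JBDP21}. Our contribution is the direct proof
that small representatives exist for these parity problems. No result of the
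papers just mentioned is used in the proofs.

\paragraph*{The clique-width setting.}
The same lemma replaces the forests in a second theorem of Jacob et al. In
\textsc{Node Multiway Cut}, we look for a set of non-terminal vertices of
minimum weight whose removal separates all given terminals from each other.

\begin{theorem}[\cite{JBDP21}]\label{thm:cw}
For arbitrary positive integer vertex weights, SFVS and \textsc{Node Multiway
Cut} admit algorithms that take time $2^{\Oh(k\log k)}\cdot n$ on graphs
presented by a $k$-expression of size $n$.
\end{theorem}

Like~\cite{JBDP21}, we guess some information on the future neighbors of each
label, an idea of Bui-Xuan, Such\'y, Telle, and Vatshelle~\cite{BSTV13}. The
remaining result of~\cite{JBDP21}, on \textsc{Odd Cycle Transversal} and
clique-width, is of a different nature and we do not revisit it.

\medskip
Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:tw} contains the
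whole proof of Theorem~\ref{thm:tw}, and Section~\ref{sec:cw} adds what is
needed for Theorem~\ref{thm:cw}.

\section{Preliminaries}\label{sec:prelims}

We write $w$ for the vertex weights, count arithmetic on weights at unit cost,
and assume $k\ge 2$. Input graphs are simple. Other graphs may have parallel
edges, two of which form a cycle, but no loops.

Every edge $e$ has a \emph{parity} $\lambda(e)\in\F_2$ and may be \emph{marked}.
The parity of a path or cycle is the sum of the parities of its edges, and a
subgraph is marked if it contains a marked edge. Throughout, $q\in\F_2$ is
fixed, and a graph is \emph{clean} if all its marked cycles have parity $q$.
Subgraphs of clean graphs are clean. In the input graph we mark the edges
incident with $S$. Each of our problems then asks for a set $U$ of minimum
weight such that $G-U$ is clean:
\[
\text{SOCT: } \lambda\equiv1,\ q=0;\qquad
\text{SECT: } \lambda\equiv1,\ q=1;\qquad
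\text{SFVS: } \lambda\equiv0,\ q=1.
\]

A graph is \emph{$2$-connected} if it is connected, has a cycle, and has no
cutvertex. The \emph{blocks} of a graph are its bridges and its maximal
$2$-connected subgraphs. They partition the edges, and each cycle lies in one
block. We use two forms of Menger's theorem~\cite{Die17}. In a $2$-connected
graph, any two sets of at least two vertices are linked by two disjoint,
possibly trivial, paths. Also, if $Z$ has at least two vertices and $v\notin Z$,
there is a \emph{fan} from $v$ to $Z$: two paths from $v$ that share only $v$
and meet $Z$ exactly in their last vertices.

For $\mu\colon E(G)\to\F_2$, the graph $G$ is \emph{$\mu$-balanced} if $\mu$
sums to $0$ on every cycle. Equivalently, $G$ has a \emph{potential}, that is, a
map $x\colon V(G)\to\F_2$ with $\mu(uv)=x(u)+x(v)$ for every
edge~\cite{Har53}. On a connected graph a potential is unique up to an additive
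constant, and a graph search decides whether one exists.

\paragraph{Treewidth.}
A tree decomposition assigns a bag $X_t\subseteq V(G)$ to each node $t$ of a
tree, so that each edge lies in a bag and the bags containing any given vertex
form a nonempty subtree. Its width is $\max_t|X_t|-1$, and the treewidth of $G$
is the least possible width. For an $n$-vertex graph of treewidth $k$, a
decomposition of width at most $5k+4$ can be found in time
$2^{\Oh(k)}\cdot n$~\cite{BDD16}. In particular it has $2^{\Oh(k)}\cdot n$
nodes. We root it and duplicate bags so that each node has at most two children.

\paragraph{Clique-width.}
A \emph{$k$-expression} is a rooted tree of operations that builds a graph with
vertex labels in $[k]=\{1,\dots,k\}$. A leaf creates a labeled vertex. Any other
node takes the disjoint union of two graphs, renames a label $i$ to $j$, or
\emph{joins} two distinct labels by adding all edges between them.

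\section{Hitting odd and even $S$-cycles in graphs of bounded treewidth}
\label{sec:tw}

\subsection{Equivalent graphs}

If $G$ and $H$ both contain a vertex set $Y$, called the \emph{boundary}, we
\emph{glue} them by taking their disjoint union and identifying the two copies
of each vertex of $Y$. All edges are kept. The result is denoted by $G\cup_Y H$.

\begin{definition}
We write $G\equiv_Y G'$ if, for every $H$ containing $Y$, the graph $G\cup_Y H$
is clean exactly when $G'\cup_Y H$ is. The \emph{attachments} of a subgraph $P$
of $G$ are the vertices of $P$ that lie in $Y$ or are incident with an edge of
$G$ outside $P$.
\end{definition}

Taking $H$ edgeless shows that a graph equivalent to a clean graph is clean.

\begin{observation}\label{obs:replace}
Suppose that $A\subseteq V(P)$ contains all attachments of $P$ and that
$P\equiv_A P'$. Then replacing $P$ by $P'$ in $G$ gives a graph $G'$ with
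$G\equiv_Y G'$.
\end{observation}

\begin{proof}
Given $H$, delete $E(P)$ and $V(P)\setminus A$ from $G\cup_Y H$ and call the
result $H^*$. Then $G\cup_Y H=P\cup_A H^*$ and $G'\cup_Y H=P'\cup_A H^*$.
\end{proof}

\begin{lemma}\label{lem:two}
There is an absolute constant $c\ge1$ such that every clean graph $P$ with a
boundary $A$ of size two is equivalent to a graph with at most $c$ edges. If
$|A|\le1$, then $P$ is equivalent to an edgeless graph.
\end{lemma}

\begin{proof}
If $|A|\le 1$, no cycle of $P\cup_A H$ uses edges of both graphs. If $|A|=2$,
such a cycle consists of a path in $P$ and a path in $H$ between the two
vertices of $A$. These paths come in four kinds: odd or even, marked or
unmarked. So the class of a clean graph $P$ is determined by the kinds it
contains, and there are at most $16$ classes. Fix one graph in each, and let $c$
bound their numbers of edges.
\end{proof}

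\subsection{Small representation of clean graphs}

For an edge $e$, let $\lambda_e$ be obtained from $\lambda$ by adding $q$ to the
parity of $e$. The next lemma is all the structure we need. For $q=0$ it is the
block characterization of~\cite{BBBK20}, and its two-path argument also occurs
within the classification of~\cite{JBDP21}.

\begin{lemma}\label{lem:balance}
A $2$-connected graph is clean if and only if it is $\lambda_e$-balanced for
each of its marked edges $e$.
\end{lemma}

\begin{proof}
A cycle $C$ through $e$ has parity $q$ if and only if $\lambda_e(C)=0$. It
remains to show that, in a clean graph, also $\lambda_e(C)=0$ for every cycle
$C$ avoiding the marked edge $e$. Link the ends of $e$ to $C$ by two disjoint
paths that stop on reaching $C$. Together with $e$ and either arc of $C$, they
form two cycles through $e$ whose symmetric difference is $C$. Since $\lambda_e$
sums to $0$ on both, it sums to $0$ on $C$.
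\end{proof}

In particular, cleanness can be tested in polynomial time, block by block. We
now show that most of a block is irrelevant.

\begin{lemma}\label{lem:thin}
Every clean $2$-connected graph $B$ has a cycle $C$ with the following property.
If $B'$ is a $2$-connected subgraph of $B$ containing $C$, and
$A\subseteq V(B')$, then $B\equiv_A B'$.
\end{lemma}

\begin{proof}
If $B$ is marked, let $C$ be a marked cycle. Otherwise let $C$ be an odd cycle
if there is one, and any cycle if not. Then
\begin{equation}\label{eq:C}
\lambda(C)=0\quad\Longrightarrow\quad B\text{ is $\lambda$-balanced.}
\end{equation}
For unmarked $B$ this holds by the choice of $C$. For marked $B$ we have
$q=\lambda(C)=0$, and Lemma~\ref{lem:balance} applies.

As $B'\subseteq B$, it suffices to assume that $B'\cup_A H$ is clean and to
prove that $B\cup_A H$ is clean. Let $D$ be the block of $B\cup_A H$ that
contains $B$. The other blocks lie in $H$, so they are clean. Let $D'$ be
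obtained from $D$ by replacing $B$ with $B'$. It is clean, being a subgraph of
$B'\cup_A H$. It is also $2$-connected. Indeed, take a path in $D-v$ between two
vertices of $D'$. Each of its maximal subpaths in $B$ has both ends in $B'-v$,
and can be rerouted through this connected graph.

By Lemma~\ref{lem:balance}, we must show that $D$ is $\lambda_e$-balanced for
each marked edge $e$ of $D$. We may assume that $e$ lies in $D'$. Otherwise $e$
lies in $B$, so $C$ is marked and avoids $e$. Lemma~\ref{lem:balance} for $B$
then gives $q=\lambda(C)=\lambda_e(C)=0$. Hence $\lambda_e$ does not depend on
$e$, and we can use a marked edge of $C$ instead.

Now $D'$ is $\lambda_e$-balanced by Lemma~\ref{lem:balance}, and so is $B$ if it
contains $e$. If it does not, then $\lambda_e=\lambda$ on $B$, and
$\lambda(C)=0$ because $C\subseteq D'$. So $B$ is $\lambda_e$-balanced
by~\eqref{eq:C}. The intersection $B\cap D'=B'$ is connected, so we can choose
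potentials of $B$ and $D'$ that agree on it. Together they form a potential of
$D=B\cup D'$.
\end{proof}

\begin{lemma}\label{lem:small}
Every clean graph with boundary $Y$ is equivalent to a graph with at most
$\gamma|Y|$ edges, where $\gamma=20c(c+1)$.
\end{lemma}

\begin{proof}
Let $G$ have the fewest edges in the given class. By
Observation~\ref{obs:replace} and Lemma~\ref{lem:two}, \emph{a subgraph of $G$
with at most two attachments has at most $c$ edges}, and every block $B$ has
$a(B)\ge2$ attachments.

We first show that $|E(B)|\le5c\cdot a(B)$. This is clear for a bridge.
Otherwise we grow a $2$-connected subgraph $B'$ of $B$, whose edges are
partitioned into paths called \emph{segments}. Start with the cycle $C$ of
Lemma~\ref{lem:thin}, cut into two segments, and consider each attachment $v$ of
$B$ in turn. If $v$ lies in $B'$, cut the segments at $v$. If not, add a fan
from $v$ to $V(B')$ as two new segments, and cut the old segments at its two
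ends. We finish with at most $4a(B)+2\le5a(B)$ segments. Their inner vertices
have degree two in $B'$ and are not attachments of $B$. By
Lemma~\ref{lem:thin}, Observation~\ref{obs:replace}, and minimality, $B'=B$. So
each segment has at most two attachments in $G$, and hence at most $c$ edges.

It remains to bound $\sum_B a(B)$. This is the number of edges of the graph $F$
in which each block is a node adjacent to its attachments. The graph $F$ is the
usual forest of blocks and cutvertices, with some vertices of $Y$ added as
leaves. All its leaves are in $Y$, since a block has at least two attachments
and an attachment outside $Y$ lies in at least two blocks. Thus at most $2|Y|$
nodes of $F$ lie in $Y$ or have degree at least three. Cutting at these nodes
splits $F$ into at most $2|Y|$ paths. The blocks that are inner nodes of one
such path together form a subgraph of $G$ with at most two attachments. So there
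are at most $c$ of them, and the path has at most $2c+2$ edges. Altogether,
\[
|E(G)|\le 5c\,|E(F)|\le 5c\cdot 2|Y|\cdot(2c+2)=\gamma|Y|.\qedhere
\]
\end{proof}

\subsection{Algorithm}\label{sec:algo}

Let $\R(Y)$ be the set of all clean graphs with at most $\gamma|Y|$ edges on a
fixed vertex set, consisting of $Y$ and $2\gamma|Y|$ further vertices. Isolated
vertices do not affect cleanness, so by Lemma~\ref{lem:small} every clean graph
with boundary $Y$ is equivalent to a member of $\R(Y)$. For $|Y|=\Oh(k)$, a
member is a list of $\Oh(k)$ edges, each with $\Oh(k^2)$ possibilities. Hence
$\R(Y)$ can be enumerated in time $2^{\Oh(k\log k)}$.

\begin{lemma}\label{lem:test}
For $|Y|=\Oh(k)$ and graphs $K,R$ of size $k^{\Oh(1)}$, we can decide whether
$K\equiv_Y R$ in time $2^{\Oh(k\log k)}$.
\end{lemma}

\begin{proof}
If some $H$ distinguishes $K$ from $R$, then $H$ is clean, and a member of
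$\R(Y)$ equivalent to $H$ also distinguishes them. So it is enough to try all
$H\in\R(Y)$.
\end{proof}

Take a tree decomposition of the input graph $G$ as in
Section~\ref{sec:prelims}. Let $A_t$ be the intersection of $X_t$ with the bag
of the parent of $t$, and let $A_t=\varnothing$ at the root. Assign each edge to
the highest node whose bag contains both its ends, and let $L_t$ be the graph on
$X_t$ formed by the edges assigned to $t$. Let $G_t$ be the union of the graphs
$L_s$ over the subtree of $t$. It is obtained from $L_t$ by gluing $G_s$ along
$A_s$ for each child $s$. For $Y\subseteq A_t$ and $R\in\R(Y)$, define
\[
d[t,Y,R]=\min\bigl\{\,w(U\setminus A_t)\ :\ U\subseteq V(G_t),\
A_t\setminus U=Y,\ G_t-U\equiv_Y R\,\bigr\},
\]
where $\min\varnothing=+\infty$. The root has a single entry, in which $R$ is
the empty graph, and this entry is the least weight of a set $U$ with $G-U$
clean.

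The table is filled bottom-up, by the same transition at every node $t$. Choose
the set $Z\subseteq X_t$ of undeleted vertices, and a graph
$R_s\in\R(A_s\cap Z)$ for each child $s$, if any. Let $K$ be obtained from
$L_t[Z]$ by gluing each $R_s$ along $A_s\cap Z$, and let $Y=A_t\cap Z$. For
every $R\in\R(Y)$ with $K\equiv_Y R$, offer to the entry $(t,Y,R)$ the value
\begin{equation}\label{eq:dp}
w\bigl(X_t\setminus(A_t\cup Z)\bigr)+\sum_s d[s,A_s\cap Z,R_s].
\end{equation}

\begin{lemma}\label{lem:dp}
The least value offered to $(t,Y,R)$, over all choices, is $d[t,Y,R]$.
\end{lemma}

\begin{proof}
Choosing $U\subseteq V(G_t)$ with $X_t\setminus U=Z$ amounts to choosing,
independently for each child $s$, a set $U_s=U\cap V(G_s)$ with
$A_s\setminus U_s=A_s\cap Z$. Moreover,
\[
w(U\setminus A_t)=w\bigl(X_t\setminus(A_t\cup Z)\bigr)
+\sum_s w(U_s\setminus A_s).
\]
If each $G_s-U_s$ is equivalent to $R_s$, then $G_t-U\equiv_Y K$ by
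Observation~\ref{obs:replace}. So every finite value~\eqref{eq:dp} is attained
by a set $U$ allowed in the definition of $d[t,Y,R]$. Conversely, let $U$ attain
$d[t,Y,R]$. Then $G_t-U$ is clean, so each $G_s-U_s$ is clean and is equivalent
to some $R_s\in\R(A_s\cap Z)$. This choice offers a value of at most
$w(U\setminus A_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
There are $2^{\Oh(k)}\cdot n$ nodes. At each of them there are
$2^{\Oh(k\log k)}$ choices of $Z$, of the at most two graphs $R_s$, and of $R$.
Each choice takes time $2^{\Oh(k\log k)}$ by Lemma~\ref{lem:test}, and the table
is correct by Lemma~\ref{lem:dp}.
\end{proof}

\section{Hitting all $S$-cycles in graphs of bounded clique-width}\label{sec:cw}

In this section $\lambda\equiv0$ and $q=1$, so a graph is clean exactly when its
marked edges are bridges. We trade $G$ for a sparse graph that follows the
$k$-expression, and apply the method of Section~\ref{sec:algo} to that graph.

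First delete every join whose two labels, followed through later renamings, are
joined again higher in the expression. This does not change $G$. It takes time
$\Oh(k^2n)$, by a top-down pass that maintains the pairs of labels joined later.
Each edge is now created exactly once, as in the irredundant expressions
of~\cite{CO00}.

A \emph{slot} is a pair $x=(t,i)$ of a node and a label. If $t$ has a parent
$t'$, the \emph{parent} of $x$ is $(t',i')$, where $i'$ is the label that $i$
becomes at $t'$. If $t$ joins $i$ and $j$, then $(t,i)$ and $(t,j)$ are
\emph{partners}. Let $\Gamma$ be the graph in which each slot is adjacent to its
parent and to its partner. We identify each vertex of $G$ with the slot where it
is created. The \emph{route} of an edge $uv$ of $G$ is the path of $\Gamma$ that
climbs from $u$ to the join creating $uv$, crosses to the partner, and descends
to $v$.

Fix the set $W$ of undeleted vertices. For $x=(t,i)$, let $C_x$ consist of the
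vertices of $W$ that have label $i$ at $t$. Let $N_x$ consist of those that are
joined to this label at $t$ or later. Formally,
\begin{equation}\label{eq:CN}
C_x=\biguplus_{y\text{ child of }x}C_y\quad(t\text{ not a leaf}),\qquad
N_x=N_{\mathrm{parent}(x)}\uplus C_{\mathrm{partner}(x)},
\end{equation}
where a missing parent or partner contributes nothing. The second union is
disjoint thanks to the preprocessing. The edges of $G[W]$ routed through $x$ are
those of the biclique $C_x\times N_x$. The edges routed through an edge $xy$ of
$\Gamma$ form the biclique $C_x\times N_y$ if $y$ is the parent of $x$, and
$C_x\times C_y$ if $y$ is its partner.

Let $\Gamma_W$ be the spanning subgraph of $\Gamma$ formed by the routes of the
edges of $G[W]$. Mark an edge of $\Gamma_W$ if exactly one edge of $G[W]$ is
routed through it and that edge is marked. Call a slot $x$ \emph{bad} if
$|C_x|,|N_x|\ge2$ and $C_x\cup N_x$ meets $S$.

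\begin{lemma}\label{lem:route}
$G[W]$ is clean if and only if no slot is bad and $\Gamma_W$ is clean.
\end{lemma}

\begin{proof}
A bad slot gives an $S$-cycle of length four, so assume that there is none.
Consider a marked edge $uv$ of $G[W]$, with route $u=x_0,\dots,x_m=v$. Write
$\{C_{x_j},N_{x_j}\}=\{P_j,Q_j\}$ with $u\in P_j$ and $v\in Q_j$.
By~\eqref{eq:CN},
\[
\{u\}=P_0\subseteq\dots\subseteq P_m,\qquad
Q_0\supseteq\dots\supseteq Q_m=\{v\},
\]
and the edges routed through $x_jx_{j+1}$ are those of $P_j\times Q_{j+1}$.

Suppose that $\Gamma_W$ is clean. Let $r<m$ be largest with $P_r=\{u\}$. Then
$Q_{r+1}=\{v\}$, because either $r+1=m$, or $|P_{r+1}|\ge2$ and $x_{r+1}$ is not
bad. So $x_rx_{r+1}$ is marked. It is therefore a bridge separating $u$ from $v$
in $\Gamma_W$. No other route uses it, so $uv$ is a bridge of $G[W]$.

Conversely, suppose that $G[W]$ is clean, and let $f$ be a marked edge of
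$\Gamma_W$. In the notation above, $f=x_rx_{r+1}$ for some marked edge $uv$,
with $P_r=\{u\}$ and $Q_{r+1}=\{v\}$. Color the component of $u$ in $G[W]-uv$
red, and all other components blue, so that $v$ is blue. Give the color of each
edge of $G[W]-uv$ to all slots on its route. Finally, color $x_0,\dots,x_r$ red
and $x_{r+1},\dots,x_m$ blue. No slot receives two colors. Indeed, the edges
routed through a slot off the route of $uv$ form a connected subgraph of
$G[W]-uv$, while those routed through $x_j$ all contain $u$ if $j\le r$, and all
contain $v$ if $j>r$. Thus $f$ is the only edge of $\Gamma_W$ with ends of
different colors, and it is a bridge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
The \emph{type} of a vertex set $Z$ records $\min(|Z|,2)$ and whether $Z$ meets
$S$. The type of a disjoint union is determined by the types of its parts. A
\emph{profile} of a node $t$ lists types for $C_x$ and $N_x$ for all slots $x$
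in $Y_t=\{t\}\times[k]$, so there are $2^{\Oh(k)}$ profiles. We only allow
profiles without bad slots. At a leaf creating $v$, we also require $C_v$ to
have the type of $\{v\}$ or of $\varnothing$, which tells whether $v\in W$, and
the other sets $C_x$ to be empty.

Assignments of profiles to all nodes that satisfy~\eqref{eq:CN} on types
correspond bijectively to sets $W$ without bad slots. Indeed, given $W$, the
first equation forces the types of the sets $C_x$ bottom-up, and the second then
forces those of the sets $N_x$ top-down. Each equation involves only one node
and its children. The profiles of $t$ and its children also determine the edges
of $\Gamma_W$ from $Y_t$ to $Y_t$ and to the slots of the children, together
with their marks. Call the graph on these slots with these edges $L_t$.

For a profile $\pi$ and $R\in\R(Y_t)$, consider the assignments on the subtree
of $t$ that give $\pi$ to $t$ and satisfy~\eqref{eq:CN}, apart from the
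equations for $N_x$ with $x\in Y_t$. Let $d[t,\pi,R]$ be the least deleted
weight in such an assignment for which the union of the graphs $L_s$ over the
subtree is equivalent to $R$. To compute it, try all compatible profiles $\pi_s$
and all $R_s\in\R(Y_s)$ for the children $s$. Glue each $R_s$ to $L_t$ along
$Y_s$, and offer $\sum_s d[s,\pi_s,R_s]$ to every $R$ equivalent to the result.
At a leaf, offer $0$ or $w(v)$ instead, as the profile dictates. This is correct
by the argument of Lemma~\ref{lem:dp}, and takes time $2^{\Oh(k\log k)}$ per
node. By Lemma~\ref{lem:route}, the optimum of SFVS is the least entry at the
root whose profile satisfies the remaining equations for $N_x$.

For \textsc{Node Multiway Cut} we use the reduction given in~\cite{BBBK20}. Add
a vertex $z$ adjacent to all terminals, put $S=\{z\}$, and give $z$ and the
terminals a weight exceeding the total weight of the other vertices. The
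$S$-cycles then correspond to the paths between distinct terminals. Splitting
each label into a terminal and a non-terminal copy gives a $(2k+1)$-expression
of size $\Oh(n+k)$ for the new graph.
\end{proof}

\end{document}
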